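\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Ind{\setbox0=\hbox{$x$}\kern\wd0\hbox to 0pt{\hss$\mid$\hss} \lower.9\ht0\hbox to 0pt{\hss$\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\stp}{\operatorname{stp}}
\newcommand{\acl}{\operatorname{acl}^{\mathrm{eq}}}
\newcommand{\si}{\rightsquigarrow}

\title{Uniformity of powerful types in simple and stable theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
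We show that in a simple theory, a powerful type with finitely many Lascar strong extensions is uniformly directed by semi-isolation. For stationary powerful types in stable theories, we also prove a universality theorem and two chain conditions. This is partial progress on the problem of whether a stable theory can have a powerful type. That problem, and Lachlan's conjecture, are not settled here.
\end{abstract}

\maketitle

\section{Introduction}

\textit{Lachlan's conjecture} concerns the oldest invariant of a complete countable theory, its number of countable models. Vaught \cite{Vau61} proved that this number is never two, and recorded Ehrenfeucht's example in which it is three. A theory with finitely many countable models, but more than one, is now called an \textit{Ehrenfeucht theory}. Lachlan \cite{Lac73} showed that no superstable theory is Ehrenfeucht, and the case of stable theories has resisted ever since.

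\begin{conj}[see \cite{PT25}, Section 3.1]
No stable theory is an Ehrenfeucht theory.
\end{conj}

The usual approach to the conjecture starts from Benda's observation \cite{Ben74} that every Ehrenfeucht theory has a type of the following kind.

\begin{definition}
A nonisolated type $p\in S(\emptyset)$ is \textit{powerful} if every model realizing $p$ realizes every type over $\emptyset$.
\end{definition}

Pillay and Tanovi\'c \cite{PT25} ask whether a small stable theory can have a powerful type at all. A negative answer would prove the conjecture. Earlier work on these problems includes the following.

\begin{itemize}
\item Pillay \cite{Pil89} proves the conjecture for one-based theories, and Hrushovski \cite{Hru89} proves it for finitely based theories.
\item Kim \cite{Kim99} extends Lachlan's theorem to supersimple theories.
\item Tanovi\'c \cite{Tan06} shows that an Ehrenfeucht theory with infinitely many constants has the strict order property.
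\item In a stable theory, a powerful type must have infinite weight. Herwig \cite{Her95} constructs a small stable theory with a type of infinite weight.
\item Sudoplatov \cite{Sud07} extracts a \textit{powerful digraph} from a powerful type under additional hypotheses. One of them is a uniformity condition, the \textit{global pairwise intersection property}, which he notes is satisfied in all known examples. See also Sudoplatov and Tanovi\'c \cite{ST15}.
\end{itemize}

Sudoplatov has also published a construction which he presents as a counterexample to the conjecture \cite{Sud09}. The survey \cite{PT25} lists both problems as open, and we neither use nor assess that construction.

Call $\varphi(x,y)$ a \textit{witness} for $p$ if $p(x)\cup\{\varphi(x,y)\}\vdash p(y)$. Thus a realization $a$ of $p$ \textit{semi-isolates} a realization $b$ exactly when $\models\varphi(a,b)$ for some witness $\varphi$. If $p$ is powerful, then any two of its realizations are semi-isolated by a third, but the witness may depend on the pair. We say that $p$ is \textit{uniformly directed} if one witness serves for all pairs. This is the semi-isolation form of Sudoplatov's uniformity condition. Our first theorem derives it from simplicity.

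\begin{theorem}\label{uniform}
Let $T$ be simple, and let $p$ be a powerful type with only finitely many extensions to Lascar strong types. Then $p$ is uniformly directed. Moreover, every countable set of realizations of $p$ is semi-isolated by a single realization of $p$, and every expansion of $T$ by finitely many constants has a powerful type.
\end{theorem}

In stable theories much more is true. One fixed type has every joint type of realizations of $p$ below it, with the same witness.

\begin{theorem}\label{erasure}
Let $T$ be stable, let $p$ be stationary and powerful, and let $n<\omega$. There are a witness $\varphi$ and a complete type $\tau\supseteq p(x_1)\cup\dots\cup p(x_n)$ such that, for all $b_1,\dots,b_n\models p$, some $(u_1,\dots,u_n)\models\tau$ satisfies $\varphi(u_i,b_i)$ for every $i$.
\end{theorem}

Our last theorem concerns the ways in which the type of a finite tuple $A$ can be approximated. Let $\bar a$ be a finite tuple of realizations of $p$, and let $b\models p$. We say that $\bar a$ \textit{controls $b$ over $A$} if the following holds: whenever $\tp(\bar a_mA_m)\to\tp(\bar aA)$ and all entries of each $\bar a_m$ realize $p$, there are $b_m\models p$ with $\tp(b_mA_m)\to\tp(bA)$. In other words, an approximation of $A$ that can keep $\bar a$ inside $p$ can also keep $b$ inside $p$.

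\begin{theorem}\label{chain}
Let $T$ be stable and let $p$ be stationary and powerful. Let $A$ be finite, and let $(a_i)_{i<\omega}$ be any sequence of realizations of $p$.
\begin{enumerate}
\item For some $n$, the tuple $(a_0,\dots,a_n)$ controls every $a_i$ over $A$.
\item For some $k<l$, the tuple $(a_{k+1},\dots,a_l)$ controls $a_k$ over $A$.
\end{enumerate}
\end{theorem}

These results fall short of deciding either problem above. They are necessary conditions on a possible example, and we have not been able to derive a contradiction from them.

\subsection{Motivating examples}

Ehrenfeucht's theory is that of a dense linear order with constants $c_0<c_1<\cdots$. Its powerful type says that $x>c_n$ for all $n$. Here $a$ semi-isolates $b$ exactly when $a\le b$, so the single witness $x\le y$ accounts for all semi-isolation, and $\min(a,b)$ shows that the type is uniformly directed. The dense meet-tree with an increasing sequence of constants behaves in the same way, with the meet in place of the minimum.

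This explanation is unavailable in a simple theory. Semi-isolation on a powerful type is a non-symmetric quasi-order, so if one witness accounted for all of it, the theory would have the strict order property (see \cite{ST15}). We use forking instead. It allows us to place infinitely many independent pairs below a single pair, the $i$th at a depth that is known in advance. A common bound for the top pair then bounds all the pairs below it. In the stable case, smallness shows in addition that, for a suitable top pair, whatever is placed deep enough has no effect on its type.

\subsection{Organization}

Section \ref{prelim} collects the facts we need about semi-isolation and about independent extensions in stable theories. Section \ref{simple} proves Theorem \ref{uniform}. In Subsection \ref{joins} we prove Theorem \ref{erasure}, whose proof provides a continuous substitute for the minimum in Ehrenfeucht's example. In Subsection \ref{chains} we use this operation to prove Theorem \ref{chain}.

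\section{Preliminaries}\label{prelim}

Throughout, $T$ is complete and countable, we work in a monster model, and $p$ is a powerful type. We use the standard properties of forking, as in \cite{Pil96} and \cite{KP97}.

\subsection{Semi-isolation}

A countable model containing a realization of $p$ realizes every type, so $T$ is small. Hence $S(A)$ is a countable compact space for finite $A$, and each of its nonempty subsets has a relatively isolated point. Also, prime models over finite sets exist and are atomic. Applying the definition of a powerful type to such a model, and then an automorphism, gives the following.

\begin{fact}\label{above}
For every finite tuple $B$ there is $a\models p$ such that $\tp(B/a)$ is isolated.
\end{fact}

We write $a\si b$ if $a\models p$ and $\models\varphi(a,b)$ for some witness $\varphi$; then $b\models p$ as well. In Fact \ref{above}, $a\si b$ for every entry $b$ of $B$ that realizes $p$. Witnesses are closed under disjunction and under composition of relations, so $\si$ is transitive.

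Fix witnesses $\varphi_0,\varphi_1,\dots$ such that $\varphi_0$ is $x=y$, each $\varphi_k$ implies $\varphi_{k+1}$, and every witness implies some $\varphi_k$. Write $a\si_k b$ if $a\models p$ and $\models\varphi_k(a,b)$. Fix a function $h$ such that $a\si_k b\si_l c$ implies $a\si_{h(k,l)}c$. For $a,b\models p$, let
\[
\rho(a,b)=\min\{k:\text{there is $c$ with $c\si_k a$ and $c\si_k b$}\}.
\]
This number is finite by Fact \ref{above}, and it depends only on $\tp(ab)$. The type $p$ is uniformly directed exactly when $\rho$ is bounded.

\begin{lemma}\label{comb}
Suppose $u\si_d a$ and $u'\si_d a'$. Then $\rho(a,a')\le h(i,d)$ for every $i\ge\rho(u,u')$.
\end{lemma}

\begin{proof}
Take $c$ with $c\si_i u$ and $c\si_i u'$. Then $c\si_{h(i,d)}a$ and $c\si_{h(i,d)}a'$.
\end{proof}

\subsection{Constructions in stable theories}\label{constructions}

In this subsection $T$ is stable and $p$ is stationary. We write $p|B$ for the nonforking extension of $p$ to $B$, and $d_p\delta(y)$ for the $\delta$-definition of $p$, which is a formula over $\emptyset$.

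A \textit{construction} over a countable tuple $B$ is a finite sequence of finite tuples $c_1,\dots,c_l$, together with finite subtuples $b_j$ of $Bc_1\dots c_{j-1}$, such that
\[
c_j\ind_{b_j}Bc_1\dots c_{j-1}\qquad\text{for all }j.
\]
We say that $c_j$ is \textit{added over} the \textit{base} $b_j$. The following are immediate from symmetry, transitivity and extension.

\begin{itemize}
\item The steps can be reordered, provided each base is present before it is used.
\item A block of consecutive steps is independent from everything earlier, over the earlier elements occurring in its bases.
\item A construction over $B$ can be moved, by an automorphism fixing $B$, so as to become a construction over any given larger tuple. It is also a construction over any subtuple of $B$ containing the elements of $B$ that occur in its bases.
\end{itemize}

The next lemma says that a step is continuous in the parameters, as long as the type of its base does not change.

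\begin{lemma}\label{lift}
Suppose $c\ind_b B$ and $\tp(b_mB_m)\to\tp(bB)$, with $b_m\equiv b$ for all $m$. Then there are $c_m$ such that $c_mb_m\equiv cb$, $c_m\ind_{b_m}B_m$ and $\tp(c_mb_mB_m)\to\tp(cbB)$.
\end{lemma}

\begin{proof}
We may assume that $b_m=b$. The restriction map $S(\acl(b))\to S(b)$, in the variables of $B$, is an open map between compact metrizable spaces. So, after moving each $B_m$ over $b$, we may assume that $\stp(B_m/b)\to\stp(B/b)$. Let $c_m$ realize $\stp(c/b)$ with $c_m\ind_b B_m$. The truth value of a formula $\delta(c_m,b,B_m)$ is given by the $\delta$-definition of $\stp(c/b)$. This is a formula over $\acl(b)$, so for large $m$ it takes the same value at $B_m$ as at $B$.
\end{proof}

We also need realizations of $p$ that semi-isolate a given one while being almost generic. Call a complete type $r(w,a)$ implying $w\si a$ \textit{$\delta$-generic}, for a formula $\delta(x;y)$, if
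\[
\models\delta(w;b)\leftrightarrow d_p\delta(b)\qquad\text{whenever $(w,a)\models r$ and $w\ind_a b$.}
\]

\begin{lemma}\label{fading}
For every finite set $\Delta$ of formulas $\delta(x;y)$, some type $r(w,a)$ is $\delta$-generic for all $\delta\in\Delta$.
\end{lemma}

\begin{proof}
Since $T$ is stable, for each $\delta$ there is $N_\delta$ such that no $N_\delta$ parameters $b_i$ are shattered by the sets $\delta(w;y)$. Take independent realizations $a_1,\dots,a_n$ of $p$, where $n>\sum_{\delta\in\Delta}N_\delta$. By Fact \ref{above}, take $w$ with $w\si a_i$ for all $i$. Fix $\delta$, and let $I$ be the set of $i$ for which $\tp(w,a_i)$ is not $\delta$-generic. It suffices to show that $|I|<N_\delta$.

For $i\in I$, choose $b_i$ with $w\ind_{a_i}b_i$ such that $\delta(w;b_i)$ and $d_p\delta(b_i)$ have different truth values. This is preserved if we replace $b_i$ by any realization of $\stp(b_i/a_i)$ independent from $w$ over $a_i$. So we may assume that each $b_i$ is added over $a_i$. Then the tuples $a_ib_i$ are independent over $\emptyset$.

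For $S\subseteq I$, choose $w_S\equiv_{b_S}w$ with $w_S\ind_{b_S}b_{I\setminus S}$, where $b_S=(b_i)_{i\in S}$. Then $w_S\ind b_{I\setminus S}$. Consequently $\delta(w_S;b_i)$ disagrees with $d_p\delta(b_i)$ exactly when $i\in S$. So $(b_i)_{i\in I}$ is shattered, and $|I|<N_\delta$.
\end{proof}

Enumerate the formulas $\delta(x;y)$, and let $r_m$ be $\delta$-generic for the first $m$ of them. By the definition of $\delta$-genericity:
\begin{equation}\label{far}
\text{if $(w_m,v_m)\models r_m$, $w_m\ind_{v_m}B_m$ and $\tp(B_m)\to\tp(B)$, then $\tp(w_mB_m)\to\tp(wB)$,}
\end{equation}
where $w\models p|B$.

\section{Uniform directedness in simple theories}\label{simple}

In this section $T$ is simple, and $p$ has finitely many extensions to Lascar strong types. We use the independence theorem of Kim and Pillay in the following form, which follows from the usual one by induction and compactness.

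\begin{fact}[\cite{KP97}]\label{IT}
Suppose $(c_i)_{i\in I}$ is independent, $b_i\ind c_i$ for each $i$, and all the $b_i$ have the same Lascar strong type. Then there is $b$ with $bc_i\equiv b_ic_i$ for all $i\in I$.
\end{fact}

\begin{lemma}\label{independent pairs}
The function $\rho$ is bounded on independent pairs.
\end{lemma}

\begin{proof}
By Fact \ref{above}, there is a type $q(u,c,u')$ saying that $u\si c$, $u\si u'$ and $c\ind u'$. Start with $u_0\models p$. Recursively choose $(c_i,u_{i+1})$ with $(u_i,c_i,u_{i+1})\models q$, independent over $u_i$ from all earlier choices. By induction, $c_0,\dots,c_i,u_{i+1}$ are independent. By transitivity of $\si$, there are $d_i$ with $u_0\si_{d_i}c_i$.

Suppose the lemma fails. For each $i$, there is then $b_i\models p$ with $b_i\ind c_i$ and $\rho(b_i,c_i)>h(i,d_i)$. There is an infinite set $I$ of indices on which the Lascar strong type of $b_i$ is constant. Fact \ref{IT} gives $b\models p$ with $\rho(b,c_i)>h(i,d_i)$ for all $i\in I$. But $b\si_{d_i}b$ and $u_0\si_{d_i}c_i$. This contradicts Lemma \ref{comb} as soon as $i\ge\rho(b,u_0)$.
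\end{proof}

\begin{lemma}\label{sequences}
Given $k$, put $d_0=k$ and $d_{i+1}=h(k,d_i)$. Let $(a_i)_{i<\omega}$ be a sequence of realizations of $p$. Suppose either that $\rho\le k$ on all pairs, or that $\rho\le k$ on independent pairs and $(a_i)_{i<\omega}$ is independent. Then there is $u$ with $u\si_{d_i}a_i$ for all $i$.
\end{lemma}

\begin{proof}
By compactness it is enough to treat $a_0,\dots,a_L$. Put $u_L=a_L$. For $i=L-1,\dots,0$, choose $u_i$ with $u_i\si_k a_i$ and $u_i\si_k u_{i+1}$. In the first case this is possible at once.

In the second case, choose each $u_i$ independent over $a_iu_{i+1}$ from all the $a_j$ and all earlier choices. Then $u_{i+1}\ind_{a_{i+1}\dots a_L}a_0\dots a_i$ by transitivity. Hence $u_{i+1}\ind a_i$, so the bound $k$ applies at each stage.

In both cases, $u=u_0$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
Let $k$ bound $\rho$ on independent pairs, and define $d_i$ as in Lemma \ref{sequences}. Suppose $\rho$ is unbounded. Choose pairs $(a_i,a'_i)$ with $\rho(a_i,a_i')>h(i,d_i)$, such that the sequence of pairs is independent. Both $(a_i)_{i<\omega}$ and $(a'_i)_{i<\omega}$ are independent sequences. So Lemma \ref{sequences} gives $u$ and $u'$ with $u\si_{d_i}a_i$ and $u'\si_{d_i}a_i'$ for all $i$. This contradicts Lemma \ref{comb}. Hence $p$ is uniformly directed, and the statement about countable sets follows from the first case of Lemma \ref{sequences}.

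Finally, let $A$ be finite. For each of the countably many types $q$ over $A$, take $b_q\models q$. By Fact \ref{above}, take $a_q\models p$ and a formula $\xi_q(a_q,y,z)$ isolating $\tp(b_qA/a_q)$. Choose $u$ and numbers $k_q$ with $u\si_{k_q}a_q$ for all $q$. The formula
\[
\exists x\,\bigl(\varphi_{k_q}(u,x)\wedge\xi_q(x,y,A)\bigr)
\]
is satisfied by $b_q$. It also implies $q(y)$, since any such $x$ realizes $p$. So every model containing $uA$ realizes every type over $A$. The type $\tp(u/A)$ is not isolated: otherwise, quantifying out $A$ and using a model containing $A$, we may fail to contradict the nonisolation of $p$, so we argue as follows. If it were isolated, the prime model over $A$ would realize every type over $A$. Being atomic, it would make every type over $A$ isolated, and the expansion of $T$ by $A$ would be $\aleph_0$-categorical. Then $T$ would be $\aleph_0$-categorical too, contrary to the nonisolation of $p$. Thus $\tp(u/A)$ is powerful in the expansion by $A$.
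\end{proof}

\section{Powerful types in stable theories}

From now on, $T$ is stable and $p$ is stationary.

\subsection{Universality and the join operation}\label{joins}

Fix $n$. A \textit{frame} consists of a complete type $\varepsilon(y_1,\dots,y_n)$, where the $y_i$ are finite and possibly empty tuples, together with complete types $\sigma_i(z,y_i,x)$ for $i\le n$. We require that $\sigma_i$ agree with $\varepsilon$ on $y_i$, and that it say that $x\models p$, $x\ind y_i$ and $z\si x$.

To \textit{apply} the frame to realizations $a_1,\dots,a_n$ of $p$, we first add $\bar e\models\varepsilon$ over $\emptyset$. Then, for each $i$, we add $u_i$ over $e_ia_i$ with $(u_i,e_i,a_i)\models\sigma_i$. Since $p$ is stationary, the type of the base $e_ia_i$ does not depend on $\tp(\bar a)$. So a frame can be applied to any $\bar a$, and Lemma \ref{lift} applies to each of its steps.

Let $\mathcal K$ be the set of types $\tp(\bar u)$ that arise from applying some frame to \textit{independent} realizations of $p$. It is nonempty, as we may take $u_i=a_i$. Choose $\tau\in\mathcal K$ and a formula $\theta$ isolating $\tau$ within $\mathcal K$. Fix a frame $F$ and an application of it that produces $\tau$. By Fact \ref{above}, fix also a type $q(v,b,c)$ saying that $v\si b$, $v\si c$ and $b\ind c$.

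Given arbitrary realizations $b_1,\dots,b_n$ of $p$ and $m<\omega$, an \textit{$m$-cover} of $\bar b$ is a construction of the following form.
\begin{enumerate}
\item Add realizations $c_1,\dots,c_n$ of $p$, each over $\emptyset$.
\item Add $v_i$ over $b_ic_i$, with $(v_i,b_i,c_i)\models q$.
\item Add $a_i$ over $v_i$, with $(a_i,v_i)\models r_m$.
\item Apply $F$ to $a_1,\dots,a_n$, obtaining $\bar e$ and $\bar u$.
\end{enumerate}

\begin{lemma}\label{in K}
In every $m$-cover, $\tp(\bar u)\in\mathcal K$. In particular, if $\models\theta(\bar u)$ then $\bar u\models\tau$.
\end{lemma}

\begin{proof}
Reorder the steps so that $\bar c$ and $\bar e$ come first, followed by the blocks $(v_i,a_i,u_i)$. The $c_i$ are independent realizations of $p$, and $\bar c\ind\bar e\bar b$. The $i$th block is independent from everything earlier over $e_ib_ic_i$. Also $u_i\si a_i\si v_i\si c_i$. So $\bar u$ arises from applying to $\bar c$ the frame given by the types $\tp(e_1b_1,\dots,e_nb_n)$ and $\tp(u_i,e_ib_i,c_i)$.
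\end{proof}

\begin{lemma}\label{cover exists}
There is $m$ such that every tuple $\bar b$ of $n$ realizations of $p$ has an $m$-cover with $\bar u\models\tau$.
\end{lemma}

\begin{proof}
Otherwise, take a counterexample $\bar b^m$ for each $m$. Perform steps (1)--(3) on it, obtaining $\bar a^m$. By \eqref{far} and induction on $i$, the types $\tp(\bar a^m)$ converge to the type of $n$ independent realizations of $p$. By Lemma \ref{lift}, there are applications of $F$ to the $\bar a^m$ that converge to our fixed application of $F$. For large $m$ they satisfy $\theta(\bar u)$. Move such an application over $\bar a^m$ so that it is a construction over all the elements chosen so far. The result is an $m$-cover of $\bar b^m$, and $\bar u\models\tau$ by Lemma \ref{in K}. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{erasure}]
Take $m$ as in Lemma \ref{cover exists}. In an $m$-cover we have $u_i\si a_i\si v_i\si b_i$. These three relations have witnesses belonging to the fixed types $\sigma_i$, $r_m$ and $q$. Compose them, and take the disjunction over $i\le n$.
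\end{proof}

Now take $n=2$, with $m$ as in Lemma \ref{cover exists}. By Fact \ref{above}, fix a type $\pi(w,u_1,u_2)\supseteq\tau$ saying that $w\si u_1$ and $w\si u_2$. A \textit{join} of $b_1$ and $b_2$ is an element $w$ obtained by constructing an $m$-cover with $\models\theta(\bar u)$, and then adding $w$ over $\bar u$ with $(w,\bar u)\models\pi$. Any two realizations of $p$ have a join over any parameters, and the join semi-isolates both of them.

\begin{definition}
Let $X$ be a set of realizations of $p$ contained in a countable tuple $B$. A \textit{free construction from $X$ over $B$} is a construction over $B$ consisting of finitely many operations of three kinds:
\begin{enumerate}
\item[(a)] add a realization of $p$ over $\emptyset$;
\item[(b)] add $w$ over an available element $v$, with $(w,v)\models r_j$ for some $j$;
\item[(c)] add a join of two available elements.
\end{enumerate}
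The \textit{available} elements are those of $X$ and the results of earlier operations. The \textit{result} of the construction is the result of its last operation.
\end{definition}

\begin{lemma}\label{free lift}
Consider a free construction from $X$ over $B$. Suppose $\tp(B_j)\to\tp(B)$, where the subset $X_j$ of $B_j$ corresponding to $X$ consists of realizations of $p$. Then for all large $j$ there are free constructions from $X_j$ over $B_j$, using the same operations, whose types together with $B_j$ converge to that of the given construction together with $B$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lift} one step at a time. We must check that each base keeps its type. The bases are $\emptyset$, single realizations of $p$, pairs $b_ic_i$ and $e_ia_i$ as above, and the tuples $\bar u$ occurring in joins. For all but the last kind, this follows from stationarity of $p$. For the last kind, $\theta(\bar u)$ holds for large $j$ by convergence, and then $\bar u\models\tau$ by Lemma \ref{in K}.
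\end{proof}

We call the constructions given by Lemma \ref{free lift} \textit{lifts} of the original one.

\begin{cor}\label{control}
Let $w$ be the result of a free construction from $\bar a$ over $\bar aA$. If $w\si b'$ for some $b'\equiv_A b$, then $\bar a$ controls $b$ over $A$.
\end{cor}

\begin{proof}
Let $(\bar a_j,A_j)$ be as in the definition of control, and let $w_j\models p$ be the results of lifts. Take a witness $\varphi$ with $\models\varphi(w,b')$. For each $\delta\in\tp(bA)$, the formula $\exists y\,(\varphi(w_j,y)\wedge\delta(y,A_j))$ holds for large $j$, and any such $y$ realizes $p$. A diagonal choice gives the required elements $b_j$.
\end{proof}

\subsection{The chain conditions}\label{chains}

Let $B$ be a countable tuple, let $s\models p|B$, and let $x\in B$ realize $p$. An \textit{$x$-approximation} of $s$ is a sequence $(s_j)_{j<\omega}$ obtained as follows. Working over $B$, add a realization $s'$ of $p$ over $\emptyset$, and then a join $v$ of $x$ and $s'$. For each $j$, add $s_j$ over $v$ with $(s_j,v)\models r_j$. Then $s_j\si x$ and $s_j\si s'$, while $\tp(s_j/B)\to\tp(s/B)$ by \eqref{far}.

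\begin{lemma}\label{absorb}
Let $A$ be finite, let $X$ be a countable set of realizations of $p$, let $B\supseteq A\cup X$ be countable, and let $s\models p|B$. There is a free construction from $X\cup\{s\}$ over $Bs$ whose result $w$ has the following properties.
\begin{enumerate}
\item $w\si s$.
\item Let $(s_j)$ be an $x$-approximation of $s$ for some $x\in X$, and let $w_j$ be the results of any lifts along $(Bs_j)_{j<\omega}$. Then $w_j\equiv_A w$ for all large $j$.
\item For every $x\in X$ there is $x'\equiv_A x$ with $w\si x'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the free constructions from $X$ over $B$ whose first operation is of kind (a), and whose result semi-isolates the element added by that operation. Let $\mathcal L$ be the set of types over $A$ of their results. Choose such a construction whose result $w$ has $\tp(w/A)$ isolated within $\mathcal L$. Since $p$ is stationary, we may move it over $B$ so that its first element is $s$. This gives (1).

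For (2), move each lift over $Bs_j$ so that it is also a construction over the elements used to obtain $s_j$. This does not change $\tp(w_j/A)$. Together with the operations producing $s'$, $v$ and $s_j$, the lift now forms a free construction from $X$ over $B$. Its first operation adds $s'$. For large $j$ we have $w_j\si s_j\si s'$, by convergence. So $\tp(w_j/A)\in\mathcal L$. These types converge to $\tp(w/A)$, and hence are eventually equal to it.

For (3), take $j$ large in (2). Then $w_j\si s_j\si x$ and $w_j\equiv_A w$. Apply an automorphism over $A$ taking $w_j$ to $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{chain}]
(1) Apply Lemma \ref{absorb} with $X=\{a_i:i<\omega\}$, and regard the addition of $s$ as an operation of kind (a). The construction uses only finitely many $a_i$. Now apply Lemma \ref{absorb}(3) and Corollary \ref{control}.

(2) Put $B=A\cup\{a_i:i<\omega\}$ and $X_k=\{a_i:i\ge k\}$, and fix $s\models p|B$. For each $k$, let $w_k$ be given by Lemma \ref{absorb} for $A$, $X_k$, $B$ and this same element $s$. We perform these constructions one after another, each over all the earlier ones. After the $k$th, we add $U_k\models p$ over $w_kA$, in such a way that $\tp(w_kA/U_k)$ is isolated. This is possible by Fact \ref{above}.

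Apply Lemma \ref{absorb} once more, now to the finite set $As$ and the set $\{U_k:k<\omega\}$. We obtain an element $W$, the result of a free construction from $U_0,\dots,U_K$ for some $K$, such that $W\si U'$ for some $U'\equiv_{As}U_{K+1}$. Let $\varphi$ be a witness for $W\si U'$, and let $\psi$ be a witness for $w_{K+1}\si s$. Let $\xi(U_{K+1},y,z)$ isolate $\tp(w_{K+1}A/U_{K+1})$. Then $(W,s,A)$ satisfies the formula
\[
\chi(W,s,A):=\exists x\,\exists y\,\bigl(\varphi(W,x)\wedge\xi(x,y,A)\wedge\psi(y,s)\bigr).
\]

Let $(s_j)$ be an $a_K$-approximation of $s$ over $B$. We lift, in order, the constructions of $w_0,U_0,\dots,w_K,U_K$ and $W$ along $(Bs_j)_{j<\omega}$. The constructions of the $w_k$ lift by Lemma \ref{free lift}, with results $w_{k,j}$. For $k\le K$ we have $a_K\in X_k$. So Lemma \ref{absorb}(2) gives $w_{k,j}\equiv_A w_k$ for large $j$. The base $w_kA$ therefore keeps its type, and the step adding $U_k$ lifts by Lemma \ref{lift}, to realizations of $p$. Finally, the construction of $W$ lifts by Lemma \ref{free lift}. We obtain $W_j\models p$ with
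\[
\tp(W_js_jA)\to\tp(WsA).
\]

For large $j$, then, $\chi(W_j,s_j,A)$ holds. Let $x$ and $y$ be as in this formula. Since $W_j\models p$, we have $x\models p$. The formula $\xi$ then gives $y\equiv_A w_{K+1}$, and $\psi$ gives $y\si s_j\si a_K$. Applying an automorphism over $A$, we find $a'\equiv_A a_K$ with $w_{K+1}\si a'$.

The element $w_{K+1}$ is the result of a free construction from $a_{K+1},\dots,a_l$ for some $l>K$, where $s$ is again regarded as added by an operation of kind (a). By Corollary \ref{control}, the tuple $(a_{K+1},\dots,a_l)$ controls $a_K$ over $A$.
\end{proof}

\begin{remark}
The proofs use the existence of a powerful type, but never that the number of countable models is finite. That hypothesis also forces many prime models over finite tuples to be isomorphic, and we do not know how to play this against Theorem \ref{chain}. In Section \ref{simple}, the assumption on Lascar strong types is used only in Lemma \ref{independent pairs}.

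\begin{question}
\leavevmode
\begin{itemize}
\item Is every powerful type in a simple theory uniformly directed, with no assumption on its Lascar strong types?
\item Is every powerful type in an arbitrary theory uniformly directed?
\item Is there a small stable theory with a nonisolated stationary type $p$, one of whose realizations semi-isolates an independent pair of realizations of $p$?
\end{itemize}
\end{question}
\end{remark}

\end{document}
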